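# Measure rigidity for commuting linear operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove linear analogues of Furstenberg's $\times2\times3$ conjecture. Let $A$ be any operator on a separable Fréchet space, and let $\phi,\psi$ be multiplicatively independent polynomials. Then every probability measure invariant under both $\phi(A)$ and $\psi(A)$ is carried by a finite sum of common eigenspaces. The same conclusion holds for commuting Banach space operators whose joint spectrum meets the torus in a finite set, and for a differential operator and a translation acting on entire functions. In particular, a measure invariant under the operators of MacLane and Birkhoff is carried by the span of $\cos z$ and $\sin z$. No moment or entropy assumption is made. We also show that commuting maps with non-orthogonal invariant measures have a common invariant measure. This solves the orthogonality problem of Grivaux, Matheron and Menet for all these pairs.

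## 1. Introduction

### 1.1. Orthogonality

Throughout, $X\neq\{0\}$ is a complex separable Fréchet space. Operators are linear and continuous, and measures on $X$ are Borel probability measures.

Following Grivaux, Matheron and Menet [GMM], two operators $S,T$ on $X$ are *orthogonal* if every $S$-invariant measure not charging $\{0\}$ is singular to every $T$-invariant measure not charging $\{0\}$.

This notion comes from the study of common frequently hypercyclic vectors. Recall that a vector is *frequently hypercyclic* if its orbit meets each non-empty open set along a set of times with positive lower density. If $S$ and $T$ have non-orthogonal ergodic measures with full support, the ergodic theorem gives such a vector for both operators at once. Two multiples $aB,bB$ of the backward shift on $\ell_2$, with $|a|,|b|>1$, do share a frequently hypercyclic vector [CEMM]. However, it is shown in [GMM] that $aA$ and $bA$ are orthogonal for every operator $A$ as soon as $|a|\ne|b|$.

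The general question behind this is how much the invariant measures of two operators can have in common. We will see that for commuting operators the example of $aA$ and $bA$ is the simplest case of a rigidity phenomenon.

### 1.2. Rigidity

Let $S,T$ be commuting operators. For $\zeta=(\zeta_1,\zeta_2)\in\mathbb T^2$, set
$$E_\zeta:=\ker(S-\zeta_1)\cap\ker(T-\zeta_2).$$

**Definition 1.1.** The pair $(S,T)$ is *rigid* if only finitely many $E_\zeta$ are non-zero and every measure invariant under both $S$ and $T$ is carried by $E:=\bigoplus_\zeta E_\zeta$.

In this case $E$ is closed, since it is the intersection of the kernels of a polynomial in $S$ and a polynomial in $T$. On $E$, the two operators generate a compact group of rotations. So the ergodic measures of a rigid pair are just the uniform measures on the orbits of this group.

We call two non-constant polynomials $\phi,\psi$ *multiplicatively independent* if there is no identity $\phi^k=\omega\psi^l$ with $k,l\ge1$ and $|\omega|=1$. If $S,T$ belong to a commutative unital Banach algebra $\mathcal A$, their *joint spectrum* in $\mathcal A$ is the set of pairs $(\chi(S),\chi(T))$, where $\chi$ is a character of $\mathcal A$. On the space $H(\mathbb C)$ of entire functions, $Df=f'$ is MacLane's operator and $\tau_af=f(\cdot+a)$ is Birkhoff's operator.

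Here is our main result.

**Theorem 1.2.** *The pair $(S,T)$ is rigid in each of the following cases.*

*(a) $S=\phi(A)$ and $T=\psi(A)$, where $A$ is any operator on $X$ and $\phi,\psi$ are multiplicatively independent polynomials.*

*(b) $X$ is a Banach space, and the joint spectrum of $(S,T)$ in some closed commutative unital subalgebra of $\mathcal L(X)$ meets $\mathbb T^2$ in a finite set.*

*(c) $X=H(\mathbb C)$, $S=\phi(D)$ and $T=b\tau_a$, where $\phi$ is a non-constant polynomial and $ab\ne0$. In this case*
$$E=\operatorname{span}\{e^{\lambda z};\ |\phi(\lambda)|=|be^{a\lambda}|=1\}.$$

Rigidity concerns a single measure, whereas orthogonality concerns two. For commuting maps this makes no difference (Theorem 2.1), and we obtain the following.

**Corollary 1.3.** *Let $(S,T)$ be a rigid pair.*

*(1) $S$ and $T$ are orthogonal if and only if they have no common eigenvector with unimodular eigenvalues.*

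*(2) An $S$-invariant measure not charging $E$ is singular to every $T$-invariant measure. This applies to every ergodic measure with full support for $S$.*

Case (c) has a probabilistic form, which is a counterpart of Roe's characterization of the sine function [R].

**Corollary 1.4.** *Let $f$ be a random $\mathcal C^\infty$ function on $\mathbb R$. If $f$, $f'$ and $f(\cdot+1)$ have the same law, then $f$ is almost surely a linear combination of $\cos t$ and $\sin t$.*

### 1.3. Earlier work

The model for Theorem 1.2 is Furstenberg's problem on measures invariant under two multiplicatively independent endomorphisms of the circle, which originates in [F].

For measures with a second moment, Theorem 1.2 can be approached through the spectral theorem. Without moments, the prediction of spectral theory can be wrong. The only common unimodular eigenvectors of $\tau_1$ and $\tau_i$ are the constants. Yet Weiss [W] constructed translation-invariant measures on $H(\mathbb C)$ which do not charge the constants. Thus $(D,\tau_1)$ is rigid while $(\tau_i,\tau_1)$ is not.

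The closest earlier results concern harmonic functions on lattices. By a theorem of Buhovsky, Logunov, Malinnikova and Sodin [BLMS], a stationary harmonic function on $\mathbb Z^2$ is constant, and Bou-Rabee [B] has proved this in every dimension. The scalar case of Theorem 3.1 below is of the same nature, and we claim no priority for it. We give a complete proof because we need operator coefficients. Case (c) requires a further argument, since $D$ and $\tau_a$ satisfy no algebraic relation and $H(\mathbb C)$ is not a Banach space.

An ancestor of case (b) is Shkarin's theorem that the spectrum of a frequently hypercyclic operator has no isolated point [S]. For two weighted shifts, which in general do not commute, common invariant measures are treated in [Z, Section 21].

### 1.4. Organization of the paper

In Section 2, we reduce orthogonality of commuting maps to the study of common invariant measures. Section 3 contains a criterion for rigidity, from which cases (a) and (b) are deduced in Section 4. Section 5 is devoted to case (c) and Corollary 1.4. In Section 6, we show that independence is needed in (a). We also show that the classical commuting hypercyclic operators share frequently hypercyclic vectors in spite of Corollary 1.3. We end with some questions.

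## 2. Orthogonality of commuting maps

We denote by $\mu\wedge\mu'$ the largest positive measure dominated by $\mu$ and $\mu'$. It vanishes exactly when $\mu\perp\mu'$.

**Theorem 2.1.** *Let $S,T$ be commuting measurable self-maps of a measurable space, with invariant probability measures $\mu_S,\mu_T$ respectively. If $\mu_S\wedge\mu_T\neq0$, there is a probability measure $m$, invariant under both maps, such that $\mu_S\wedge\mu_T\ll m$.*

*Proof.* Write $\mu_S\wedge\mu_T=h\mu_T$. Let $h^*$ be the conditional expectation of $h$ on the $T$-invariant sets, with respect to $\mu_T$. Since $h=0$ almost everywhere on $\{h^*=0\}$, we have $h\mu_T\ll h^*\mu_T$.

Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$, and set
$$\bar\mu(F):=\lim_{\mathcal U}\frac1N\sum_{n<N}\mu_S(T^{-n}F).$$
This is a finitely additive probability measure. It is $T$-invariant by construction, and $S$-invariant because the maps commute. By the mean ergodic theorem,
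$$\bar\mu(F)\ge\lim_{N\to\infty}\frac1N\sum_{n<N}\int h\cdot\mathbf 1_F\circ T^n\,d\mu_T=\int_Fh^*\,d\mu_T .$$

By the Yosida–Hewitt decomposition [YH], there is a largest countably additive positive measure $m\le\bar\mu$. In particular $m\ge h^*\mu_T$. The measure $S_*m$ is countably additive and dominated by $S_*\bar\mu=\bar\mu$, so $S_*m\le m$. The total masses agree, hence $S_*m=m$. Likewise $T_*m=m$, and it remains to normalize $m$. ∎

Removing the atom at $0$ gives a positive answer to [GMM, Question 7.5] for commuting operators.

**Corollary 2.2.** *Two commuting operators are non-orthogonal if and only if they have a common invariant measure not charging $\{0\}$.*

*Proof of Corollary 1.3.* By Theorem 2.1 and rigidity, $\mu_S\wedge\mu_T$ is always carried by $E$. This proves the first assertion of (2), and shows that $S,T$ are orthogonal if $E=\{0\}$. If $0\ne x\in E_\zeta$, the uniform measure on the circle $\mathbb Tx$ is invariant under both operators. This proves (1).

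Finally, let $\mu_S$ be ergodic with full support. Then $S$ has a dense orbit, whereas orbits in $E$ are bounded. So $E$ is a proper closed subspace, and $\mu_S(E)<1$. Since $SE\subseteq E$, ergodicity gives $\mu_S(E)=0$. ∎

## 3. A general criterion for rigidity

Let $Y$ be a separable Banach space, and let $\mathcal A$ be a closed commutative unital subalgebra of $\mathcal L(Y)$. Let $\mathcal R$ be the ring of Laurent polynomials $P=\sum_{j\in\mathbb Z^2}P_jz^j$ in $z=(z_1,z_2)$ with coefficients in $\mathcal A$, normed by $\|P\|:=\sum\|P_j\|$. It acts on functions $u:\mathbb Z^2\to Y$ by
$$(Pu)(n):=\sum_jP_j\,u(n+j).$$

For an ideal $I\subseteq\mathcal R$, let $Z(I)$ be the set of $\zeta\in\mathbb T^2$ for which some character of $\mathcal A$ annihilates $P(\zeta)$ for all $P\in I$. A random function on $\mathbb Z^2$ is *stationary* if its law is translation-invariant.

**Theorem 3.1.** *Let $u:\mathbb Z^2\to Y$ be a stationary random function annihilated by $I$. Let $q$ be a non-constant monic polynomial with simple unimodular roots, such that $q(\zeta_1)=0$ for every $\zeta\in Z(I)$. Then $q(z_1)u=0$ almost surely.*

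The difficulty is that $u$ may take arbitrarily large values on a sparse set. We remove them by multiplying $u$ by a polynomial of low degree, in the spirit of Siegel's lemma and of Turán's method for gap series.

### 3.1. Three lemmas

We write $q$ for $q(z_1)$, and we set $Q_L:=[-L,L]^2\cap\mathbb Z^2$.

**Lemma 3.2.** *For every $\gamma>0$, there exist $s\ge1$ and $P\in I$ such that $\|q^s-P\|\le\gamma^s$.*

*Proof.* Let $\mathcal B$ be the completion of $\mathcal R$. We may assume that $\bar I\ne\mathcal B$. A character of $\mathcal B/\bar I$ induces a character of $\mathcal A$, and it maps $z$ to a point of $\mathbb T^2$ because $\|z_i^{\pm1}\|=1$. This point belongs to $Z(I)$, so the character annihilates $q$. Thus $q$ has spectral radius $0$ in $\mathcal B/\bar I$. ∎

The other two lemmas are classical in substance. The first is a discrete Remez inequality, and the second goes back to Boole and to Macintyre and Fuchs.

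**Lemma 3.3.** *Let $1\le k\le L$, and let $p$ be a polynomial in two variables of degree at most $k$, with $\max_{Q_L}|p|=1$. Then $|p|\ge(4eL/k)^{-2k}$ at all but at most $2k(2L+1)$ points of $Q_L$.*

*Proof.* Let $\Gamma:=(4eL/k)^k$, and let $g$ be a polynomial in one variable of degree at most $k$. If $|g|<\varepsilon$ at $k+1$ integers of $[-L,L]$, then Lagrange's formula gives, on $[-L,L]$,
$$|g|<\varepsilon\sum_{i=0}^k\frac{(2L)^k}{i!\,(k-i)!}\le\varepsilon\Gamma .$$
So $|g|\ge\Gamma^{-1}\max_{[-L,L]}|g|$ at all but at most $k$ integers of $[-L,L]$.

Start from a point where $|p|=1$, and apply this in each variable in turn. We obtain at least $(2L+1-k)^2$ points where $|p|\ge\Gamma^{-2}$. ∎

**Lemma 3.4.** *Let $g\ne0$ be a complex polynomial of degree at most $k$, let $r\in\mathbb N$ and let $\alpha>0$. Then $|g'|<\alpha|g|$ on $[t,t+r]$ for all but at most $4\pi k/\alpha+2k(r+1)$ integers $t$.*

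*Proof.* The set $\Omega:=\{t\in\mathbb R;\ |g'(t)|^2\ge\alpha^2|g(t)|^2\}$ has at most $2k$ components. So it is enough to show that its length is at most $4\pi k/\alpha$.

Let $a_1,\dots,a_l$ be the zeros of $g$ in the closed lower half-plane. The function $G(w):=i\sum_j(w-a_j)^{-1}$ has non-negative real part in the upper half-plane. Hence $H:=G/(G+\alpha/2)$ has no pole in the closed upper half-plane, and $H(w)=2il/(\alpha w)+O(w^{-2})$ at infinity. By Cauchy's theorem,
$$\int_{\mathbb R}\operatorname{Re}H=2\pi l/\alpha.$$
On $\mathbb R$ we have $\operatorname{Re}H\ge0$, and $\operatorname{Re}H\ge1/2$ where $|G|\ge\alpha/2$. So the set $\{|G|\ge\alpha/2\}$ has length at most $4\pi l/\alpha$.

The remaining zeros are treated symmetrically, and the two estimates give the bound for $g'/g$. ∎

### 3.2. Proof of Theorem 3.1

Let $\omega_1,\dots,\omega_r$ be the roots of $q$. Densities of subsets of $\mathbb Z^2$ are computed along the squares $Q_L$.

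By the pointwise ergodic theorem, the density of $\{n;\ \|u(n)\|>M\}$ almost surely exists and tends to $0$ as $M\to\infty$. Hence, almost surely,
$$\#\{n\in Q_L;\ \|u(n)\|>L\}=o(L^2).\tag{3.1}$$
Fix $y^*\in Y^*$ with $\|y^*\|\le1$, and set $v:=y^*\circ u$.

**Fact 3.5.** *There are $C,\alpha_0>0$, depending only on $q$, with the following property. If (3.1) holds and $0<\alpha<\alpha_0$, then*
$$|(qv)(n)|\le C\alpha\Bigl(1+\max_{0\le i<r}|v(n_1+i,n_2)|\Bigr)\tag{3.2}$$
*for all $n$ outside a set of density $0$.*

Granting this, the ergodic theorem shows that (3.2) holds at $n=0$ with probability $1$. Letting $\alpha\to0$, and letting $y^*$ run through a countable separating set, we obtain the theorem.

*Proof of Fact 3.5.* **Step 1: the multiplier.** The polynomials of total degree at most $k$ form a space of dimension greater than $k^2/2$. So, for large $L$, there are an integer $1\le k=o(L)$ and a non-zero polynomial $p$ of degree at most $k$ which vanishes on the set in (3.1). Normalize it by $\max_{Q_L}|p|=1$. Then
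$$\|p(n)u(n)\|\le L\qquad\text{for all }n\in Q_L.\tag{3.3}$$
By Lemma 3.3,
$$|p|\ge e^{-o(L)}\quad\text{at all but }o(L^2)\text{ points of }Q_L.\tag{3.4}$$

We claim that
$$P^{k+1}(pu)=0\qquad\text{for every }P\in I.\tag{3.5}$$
Indeed, if $Pw=0$ and $g$ is a polynomial, then
$$P(gw)=\sum_j\bigl(g(\cdot+j)-g\bigr)\,P_jz^jw .$$
The polynomials on the right have smaller degree than $g$. The functions $P_jz^jw$ are again annihilated by $P$, because $\mathcal R$ is commutative. So (3.5) follows by induction on the degree.

**Step 2: an approximate recurrence.** Fix $\delta\in(0,1)$. Choose $\gamma>0$ with $(2\gamma)^\delta\le e^{-5}$, take $s$ and $P$ from Lemma 3.2, and set $U:=q^s-P$. Let $K$ be an integer such that the exponents of $U$ and $P$ lie in $Q_{K-1}$.

For a large integer $R$, set
$$M:=\lceil\delta R/s\rceil,\qquad N:=sM,\qquad L:=KR,$$
and take $p$ and $k=o(R)$ from Step 1. By (3.5),
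$$q^N(pu)=(U+P)^M(pu)=\sum_{j=0}^k\binom Mj U^{M-j}P^j(pu).$$
At points of $Q_R$, the right-hand side involves only values of $pu$ on $Q_L$. By (3.3), we therefore have on $Q_R$, for large $R$,
$$|q^N(pv)|\le2^M\gamma^{s(M-k)}(1+\|P\|)^kL\le(2\gamma)^Ne^{o(R)}\le e^{-4R}.\tag{3.6}$$

**Step 3: solving the recurrence.** Fix a row $|n_2|\le R$, and regard $p$ and $v$ as functions of $t=n_1$. Let $g$ be the solution of $q^Ng=0$ which agrees with $pv$ at the $rN$ consecutive integers starting from $-R$. It has the form
$$g(t)=\sum_{j=1}^rg_j(t)\,\omega_j^t,$$
where the $g_j$ are polynomials of degree less than $N$.

The operator $q^N$ is a product of $rN$ factors $z_1-\omega$ with $|\omega|=1$. Invert them one at a time by summation from $-R$. Using (3.6), we get
$$|p(t)v(t)-g(t)|\le\binom{t+R}{rN}e^{-4R}\le e^{-2R}\qquad\text{for }|t|\le R.\tag{3.7}$$

**Step 4: freezing the coefficients.** From now on, $C$ denotes constants depending only on $q$, and $\alpha\le1$. Call $(t,n_2)\in Q_R$ *regular* if:

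- $t+r\le R$, and $|p(t+i)|\ge e^{-R}$ for $0\le i\le r$;
- each non-zero polynomial $h$ among $p,g_1,\dots,g_r$ satisfies $|h'|<\alpha|h|$ on $[t,t+r]$.

By (3.4) and Lemma 3.4, at most $C\delta R^2/\alpha+o(R^2)$ points of $Q_R$ are not regular.

At a regular point, set $c_j:=g_j(t)\omega_j^t/p(t)$. If $g_j\neq0$, the logarithmic derivative of $g_j/p$ is bounded by $2\alpha$ on $[t,t+r]$. So (3.7) gives
$$\Bigl|v(t+i)-\sum_{j=1}^rc_j\omega_j^i\Bigr|\le C\alpha\max_j|c_j|+e^{-R}\qquad\text{for }0\le i\le r.\tag{3.8}$$

The Vandermonde matrix $(\omega_j^i)_{0\le i<r,\,1\le j\le r}$ is invertible. If $\alpha$ is small enough in terms of $q$, it follows that
$$\max_j|c_j|\le C\Bigl(1+\max_{0\le i<r}|v(t+i)|\Bigr).$$
Since $q$ annihilates $i\mapsto\sum_jc_j\omega_j^i$, we deduce (3.2) from (3.8) as soon as $e^{-R}\le\alpha$.

Thus the set where (3.2) fails has upper density at most $C\delta/\alpha$. This set does not depend on $\delta$, and $\delta$ is arbitrary. ∎

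## 4. Rigidity via algebraic relations and via the spectrum

Let $m$ be a measure invariant under commuting operators $S$ and $T$. If $x$ has law $m$, the family $(S^{n_1}T^{n_2}x)_{n\in\mathbb Z_+^2}$ is stationary. By Kolmogorov's extension theorem, there is a stationary family $(x_n)_{n\in\mathbb Z^2}$ such that $x_0$ has law $m$ and, almost surely,
$$x_{n+(1,0)}=Sx_n,\qquad x_{n+(0,1)}=Tx_n.$$

It is enough to find polynomials $q_1,q_2$ with simple unimodular roots such that
$$q_1(S)x_0=0=q_2(T)x_0\quad\text{almost surely}.\tag{4.1}$$
Indeed, $\ker q_1(S)\cap\ker q_2(T)$ is a finite sum of spaces $E_\zeta$.

*Proof of Theorem 1.2(b).* Let $\mathcal A$ be the given algebra, and let $I$ be the ideal generated by $z_1-S$ and $z_2-T$. Then $Z(I)$ is the intersection of the joint spectrum with $\mathbb T^2$, so it is finite. Applying Theorem 3.1 to $u(n):=x_n$, in each of the two variables, we obtain (4.1).

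If $\zeta$ is outside the joint spectrum, then $S-\zeta_1$ and $T-\zeta_2$ generate the unit ideal of $\mathcal A$, so $E_\zeta=\{0\}$. ∎

For instance, (b) applies to $\phi(A)$ and $\psi(A)$ whenever $\phi,\psi$ are holomorphic near $\sigma(A)$ and the set
$$Z(\phi,\psi):=\{\lambda;\ |\phi(\lambda)|=|\psi(\lambda)|=1\}$$
meets $\sigma(A)$ in a finite set. One takes for $\mathcal A$ the bicommutant of $A$.

For (a), we need a known property of lemniscates. See [PS] for more general results.

**Lemma 4.1.** *If $\phi,\psi$ are multiplicatively independent polynomials, then $Z(\phi,\psi)$ is finite.*

*Proof.* Suppose that it is infinite. Let $\phi^*,\psi^*$ be obtained by conjugating the coefficients. The curves $\phi(x)\phi^*(y)=1$ and $\psi(x)\psi^*(y)=1$ have infinitely many common points $(\lambda,\bar\lambda)$. Hence they have a common irreducible component.

On the compact Riemann surface of this component, $x$ and $y$ are non-constant meromorphic functions, with polar divisors $\Delta_x$ and $\Delta_y$. Since $\phi(x)=1/\phi^*(y)$, the divisor of $\phi(x)$ is $(\deg\phi)(\Delta_y-\Delta_x)$. The same holds for $\psi$.

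Therefore $\phi^{\deg\psi}/\psi^{\deg\phi}$ is constant. The constant is unimodular because $Z(\phi,\psi)\ne\emptyset$, a contradiction. ∎

*Proof of Theorem 1.2(a).* Let $P(z_1,z_2)$ be the resultant in $\lambda$ of $\phi(\lambda)-z_1$ and $\psi(\lambda)-z_2$. Its zero set is $\{(\phi(\lambda),\psi(\lambda));\ \lambda\in\mathbb C\}$, which meets $\mathbb T^2$ in a finite set by Lemma 4.1. Moreover $P(S,T)=0$, so $E_\zeta=\{0\}$ outside this set.

Take $Y=\mathcal A=\mathbb C$ and $I=(P)$. For each $x^*\in X^*$, Theorem 3.1 applies to $u(n):=x^*(x_n)$, in each variable, with polynomials $q_1,q_2$ independent of $x^*$. A countable subset of $X^*$ separates the points of $X$, so (4.1) follows. ∎

**Corollary 4.2.** *Let $\phi,\psi$ be multiplicatively independent polynomials. Then $\phi(A)$ and $\psi(A)$ are orthogonal if and only if $A$ has no eigenvalue in $Z(\phi,\psi)$.*

*Proof.* An eigenvalue in $Z(\phi,\psi)$ gives $E\ne\{0\}$. Conversely, a non-zero vector of $E_\zeta$ is annihilated by $h(A)$, where $h=\gcd(\phi-\zeta_1,\psi-\zeta_2)$. So one of the roots of $h$ is an eigenvalue of $A$. Now apply Corollary 1.3. ∎

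**Example 4.3.** Let $B_w$ be a weighted backward shift on $\ell_p$, and let $\phi,\psi$ be as above. Then $\phi(B_w)$ and $\psi(B_w)$ are orthogonal if and only if
$$\sum_{n\ge1}\frac{|\lambda|^{np}}{|w_1\cdots w_n|^p}=\infty\qquad\text{for every }\lambda\in Z(\phi,\psi).$$
For $a>1$ and $b>0$, the operators $aB$ and $b(I+B)$ are thus orthogonal exactly when $|1-1/b|>1/a$.

## 5. Differentiation and translation

We now prove Theorem 1.2(c). Conjugating by $f(z)\mapsto f(az)$, we may assume that $a=1$. So $S=\phi(D)$ and $T=b\tau_1$. We set $r:=\deg\phi$ and $\|f\|_R:=\max_{|z|\le R}|f(z)|$. In this section, $C$ denotes constants depending only on $\phi$ and $b$.

The main point is the following result, which brings us back to Banach spaces.

**Proposition 5.1.** *A measure on $H(\mathbb C)$ which is invariant under $S$ and $T$ is carried by the functions of exponential type.*

### 5.1. Two lemmas on growth

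For $f\in H(\mathbb C)$ and $j\geq 1$, set $\rho_j:=|f^{(j)}(0)|^{1/j}$. Then $f$ is of exponential type if and only if $(\rho_j)$ is bounded.

The polynomials $\lambda^i\phi(\lambda)^n$, for $0\le i<r$ and $n\ge0$, form a basis of $\mathbb C[\lambda]$. Multiplication by $\lambda$ is bounded for the $\ell_1$ norm associated with this basis. Hence
$$\lambda^j=\sum_{i<r,\ i+rn\le j}c_{i,n}^{(j)}\,\lambda^i\phi(\lambda)^n\qquad\text{with}\qquad\sum_{i,n}|c_{i,n}^{(j)}|\le C^j.\tag{5.1}$$

**Lemma 5.2.** *If $m$ is $S$-invariant, then $\rho_j=o(\sqrt j)$ for $m$-almost every $f$.*

*Proof.* By the ergodic theorem, for almost every $f$ there is $M$ such that $\{n;\ \|S^nf\|_1\le M\}$ has a positive density. Every large $n$ can then be written $n=n'+s$, with $n'$ in this set and $0\le s=o(n)$.

Cauchy's inequalities for $S^{n'}f$ give, for $i<r$,
$$|D^iS^nf(0)|\le MC^s(rs+r)!=e^{o(n\log n)}.$$
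By (5.1), it follows that $|f^{(j)}(0)|\le e^{o(j\log j)}$. ∎

**Lemma 5.3.** *Let $f\in H(\mathbb C)$ be such that $(\rho_j)$ is unbounded and $\rho_j=o(\sqrt j)$. Then there are integers $N_J,R_J\to\infty$ and numbers $M_J\to\infty$ such that*
$$\|S^nT^tf\|_1\ge M_J$$
*for at least one fifth of the integer pairs $(n,t)\in[0,N_J)\times[0,R_J)$.*

We will use Cartan's estimate [L, Section 11.3], in the following form. For each $\eta\in(0,1)$ there is $H>0$ with this property: if $F$ is entire, $|F(0)|=1$ and $\varrho>0$, then
$$|F(z)|\ge\|F\|_{2e\varrho}^{-H}$$
on $\{|z|\le\varrho\}$, outside a family of discs whose radii add up to at most $\eta\varrho$.

*Proof of Lemma 5.3.* Multiplying $f$ by a constant, we may assume that $|f(0)|\le1$.

**Step 1: choice of a scale.** We use the device of Pólya peaks. For large $J$, let $\nu$ be an index maximizing $\rho_j/\sqrt{\max(j,J)}$, and set $\rho:=\rho_\nu$. Then
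$$\rho_j\le\rho\quad\text{for }j\le\nu,\qquad\rho_j\le\rho\sqrt{j/\nu}\quad\text{for }j\ge\nu.\tag{5.2}$$
Also $\rho\ge\max_{j\le J}\rho_j$. So $\rho$, $\nu$ and $\nu/\rho$ all tend to infinity with $J$.

Set
$$R:=\lceil\nu/\rho\rceil,\qquad N:=\lfloor\nu/(2r)\rfloor,$$
so that $\nu\le\rho R\le2\nu$. Fix $n$ with $\nu/4\le rn\le\nu/2$, and let $g:=S^nf$.

**Step 2: an upper bound.** For $i\le\nu$ and $l\ge0$, (5.2) gives
$$|f^{(i+l)}(0)|\le\rho^{i+l}(1+l/\nu)^{(\nu+l)/2}\le\rho^{i+l}\,2^l(1+l/\nu)^{l/2}.$$
Therefore
$$\|D^if\|_{12R}\le\rho^i\sum_{l\ge0}(1+l/\nu)^{l/2}\frac{(48\nu)^l}{l!}.$$
If $C_0$ is a large absolute constant, each term with $l\ge C_0\nu$ is at most $2^{-l}$. The other terms add up to at most $\exp(48\sqrt{1+C_0}\,\nu)$.

The polynomial $\phi^n$ has degree $rn\le\nu$, and its coefficients have $\ell_1$ norm at most $C^n$. We conclude that
$$\|g\|_{12R}\le C^\nu\rho^{rn}.\tag{5.3}$$

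**Step 3: a lower bound.** By (5.1), we can write $\lambda^\nu=P_1\phi^n+P_0$, where $\deg P_1\le\nu-rn$, $\deg P_0<rn$, and the coefficients of $P_0,P_1$ have $\ell_1$ norm at most $C^\nu$. Replace $\lambda$ by $D$, apply the identity to $f$, and evaluate at $0$. We get
$$\rho^\nu\le C^\nu\max_{j\le\nu-rn}|g^{(j)}(0)|+C^\nu\rho^{\nu/2}.$$
The last term is at most $\rho^\nu/2$ for large $J$. Moreover, for $j\le\nu$,
$$|g^{(j)}(0)|\le j!\,R^{-j}\|g\|_R\le\rho^j\|g\|_R.$$
Hence
$$\|g\|_R\ge C^{-\nu}\rho^{rn}.\tag{5.4}$$

**Step 4: conclusion.** Choose $z_0$ with $|z_0|\le R$ and $|g(z_0)|=\|g\|_R$. Apply Cartan's estimate to $F:=g(z_0+\cdot)/g(z_0)$, with $\varrho=2R$ and $\eta=1/8$. Since $1+4e<12$, (5.3) and (5.4) give $\|F\|_{2e\varrho}\le C^\nu$. Thus
$$|g|\ge C^{-\nu}\rho^{\nu/4}$$
on a subset of $[0,R]$ of length at least $R/2$.

This subset meets at least $R/2$ of the intervals $[t,t+1]$, $0\le t<R$. For these $t$, since $t\le\nu$,
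$$\|S^nT^tf\|_1=|b|^t\max_{|z-t|\le1}|g(z)|\ge(\rho^{1/4}/C)^\nu .$$
The right-hand side tends to infinity with $J$. Finally, the admissible values of $n$ make up asymptotically one half of $[0,N)$. ∎

### 5.2. Proofs of the results

*Proof of Proposition 5.1.* Let $m$ be invariant under $S$ and $T$. By the Dunford–Zygmund ergodic theorem [K, Section 6.1], the averages
$$\frac1{NR}\,\#\{(n,t)\in[0,N)\times[0,R);\ \|S^nT^tf\|_1>M\}$$
converge almost everywhere as $N,R\to\infty$ independently. The limit decreases with $M$, and its integral is $m(\|f\|_1>M)$. So, for almost every $f$, the limit is less than $1/5$ for some integer $M$.

Such an $f$ cannot satisfy the conclusion of Lemma 5.3. In view of Lemma 5.2, $(\rho_j)$ is bounded for almost every $f$. ∎

*Proof of Theorem 1.2(c).* The set
$$Z:=\{\lambda;\ |\phi(\lambda)|=1,\ \operatorname{Re}\lambda=-\log|b|\}$$
has at most $2r$ points.

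An element of $E_\zeta$ solves $\phi(D)f=\zeta_1f$. So it has the form $\sum p_\lambda(z)e^{\lambda z}$, with polynomials $p_\lambda\ne0$ and $\phi(\lambda)=\zeta_1$. The equation $Tf=\zeta_2f$ forces $be^\lambda=\zeta_2$ and each $p_\lambda$ to be constant. Hence only finitely many $E_\zeta$ are non-zero, and $E=\operatorname{span}\{e^{\lambda z};\ \lambda\in Z\}$.

Let $m$ be invariant under $S$ and $T$. For $s\in\mathbb N$, let $W_s$ be the Borel set of functions with $\limsup\rho_j<s$. Both operators map $W_s$ into itself. So the restriction of $m$ to $W_s$ is invariant.

The set $W_s$ is contained in the separable Banach space
$$X_s:=\Bigl\{f\in H(\mathbb C);\ \sum_{j\ge0}|f^{(j)}(0)|\,s^{-j}<\infty\Bigr\}.$$
This space embeds continuously in $H(\mathbb C)$, so its Borel structure is the induced one. On $X_s$ the operator $D$ is bounded, and $T=be^D$.

In the closed unital algebra generated by $D$, the joint spectrum of $(S,T)$ consists of points $(\phi(\lambda),be^\lambda)$. It therefore meets $\mathbb T^2$ in a finite set. By case (b), $m(W_s\setminus E)=0$. Since $m(\bigcup_sW_s)=1$ by Proposition 5.1, we get $m(E)=1$. ∎

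*Proof of Corollary 1.4.* Restriction to $\mathbb R$ is a Borel isomorphism from $H(\mathbb C)$ onto a Borel subset of $\mathcal C^\infty(\mathbb R)$. By Theorem 1.2(c), it is therefore enough to show that $f$ almost surely extends to an entire function.

Fix $l\in\mathbb Z$, and let $\|\cdot\|$ be the supremum norm on $[l-1,l+1]$. Almost surely, there is $M$ such that $\{n;\ \|f^{(n)}\|\le M\}$ has a positive density. Let $n<n+s$ be consecutive elements of this set, so that $s=o(n)$.

Let $P$ be the Taylor polynomial of $f^{(n)}$ at $l$, of degree $s-1$. The derivatives of $f^{(n)}-P$ up to order $s$ have norm at most $M$. In particular $\|P\|\le2M$, and Markov's inequality gives $\|P^{(j)}\|\le2Ms^{2s}$ for $j\le s$.

Hence $\|f^{(j)}\|\le e^{o(j\log j)}$ as $j\to\infty$. The Taylor series of $f$ at $l$ thus converges on $\mathbb C$ and represents $f$ on $[l-1,l+1]$. These intervals overlap, so all the series define the same entire function. ∎

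## 6. Additional facts

### 6.1. The dependent case

The independence assumption in Theorem 1.2(a) cannot be weakened. The averaging over rotations used below appears in [GMM, Section 6].

**Proposition 6.1.** *Let $S,T$ be commuting operators with $S^k=\omega T^l$, where $k,l\geq1$ and $|\omega|=1$. If $S$ has an invariant measure which is different from $\delta_0$ (resp. has full support), then $S$ and $T$ have a common invariant measure with the same property.*

*Proof.* Average the measure over the rotations $x\mapsto e^{i\theta}x$. We obtain a measure $\mu$ with the same property, invariant under $S$ and under rotations, hence under $T^l$. Then $\frac1l\sum_{j<l}T^j_*\mu$ is as required. ∎

Take $A=D$. For every non-constant polynomial $\phi$, the operator $\phi(D)$ has dense periodic points [GS], hence an invariant measure with full support. Consequently, $(\phi(D),\psi(D))$ is rigid if and only if $\phi$ and $\psi$ are multiplicatively independent.

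### 6.2. Common frequently hypercyclic vectors

By Corollary 1.3, the argument recalled in Section 1.1 never applies to a rigid pair. Nevertheless, its conclusion holds for the operators of Godefroy and Shapiro [GS]. For multiples of a shift this is due to [CEMM], whose idea of serving the operators on widely spaced intervals of time is used below. Certain families of polynomials in weighted shifts are treated in [MM].

**Theorem 6.2.** *Let $\Omega\subseteq\mathbb C$ be a domain, and let $\mathbf e:\Omega\to X$ be a holomorphic map whose range spans a dense subspace. Let $T_1,\dots,T_d$ be operators with $T_i\mathbf e(\lambda)=\phi_i(\lambda)\mathbf e(\lambda)$, where each $\phi_i$ is holomorphic, non-constant, and satisfies $\phi_i(\Omega)\cap\mathbb T\neq\emptyset$. Then $T_1,\dots,T_d$ have a common frequently hypercyclic vector.*

This covers every finite family of non-scalar convolution operators on $H(\mathbb C)$, and every finite family of hypercyclic adjoint multipliers on $H^2$.

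*Proof.* For a complex measure $\sigma$ with compact support in $\Omega$, set $J\sigma:=\int\mathbf e\,d\sigma$. Then $T_i^nJ\sigma=J(\phi_i^n\sigma)$.

Choose $c>0$, closed discs $U_i,V_i$ and compact arcs $\gamma_i$ in $\Omega$ such that:

- $|\phi_i|\le e^{-c}$ on $U_i$, and $|\phi_i|\ge e^c$ on $V_i$;
- $\phi_i$ maps $\gamma_i$ diffeomorphically onto an arc of $\mathbb T$.

Let $K$ be the union of all these sets.

**Step 1: model orbits.** Fix $i$, and let $(|\cdot|_l)$ be an increasing sequence of seminorms defining the topology of $X$. Consider the measures $\sigma$ with a smooth density compactly supported inside $\gamma_i$. The vectors $J\sigma$ are dense, by the Hahn–Banach and identity theorems. Moreover, $\sum_{n\in\mathbb Z}|J(\phi_i^n\sigma)|_l<\infty$ by integration by parts.

Choose such measures $\sigma_l$, $l\ge1$, with $(J\sigma_l)$ dense. Choose integers $a_l\ge1+\|\sigma_l\|$ such that
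$$\sum_{l'\le l}\ \sum_{|n|\ge a_l}|J(\phi_i^n\sigma_{l'})|_l\le2^{-l}.$$
By [BM, Lemma 6.19], there are disjoint sets of integers $A_l\subseteq[a_l,\infty)$ with positive lower density, such that $|n-n'|\ge a_l+a_{l'}$ for distinct $n\in A_l$ and $n'\in A_{l'}$. Set
$$\beta_{i,N}:=\sum_l\ \sum_{n\in A_l,\ n\le N}\phi_i^{-n}\sigma_l.$$
Then $\|\beta_{i,N}\|\le N^2\le e^N$, and
$$|T_i^nJ\beta_{i,N}-J\sigma_l|_l\le2^{1-l}\qquad\text{for }n\in A_l\cap[0,N].\tag{6.1}$$

**Step 2: moving a measure.** By the two-constants theorem, there are $C>0$ and a compact set $K'$ with $K\subseteq K'\subseteq\Omega$ such that
$$\max_K|g|\le e^{Ct}\max_W|g|+e^{-t}\max_{K'}|g|$$
for every $g$ holomorphic on $\Omega$, every $t>0$, and each disc $W$ among the $U_i,V_i$.

By the Hahn–Banach theorem, any measure $\sigma$ on $K$ therefore satisfies $J\sigma=J\sigma'+J\sigma''$, where $\sigma'$ is carried by $W$, $\sigma''$ is carried by $K'$, and
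$$\|\sigma'\|\le e^{Ct}\|\sigma\|,\qquad\|\sigma''\|\le e^{-t}\|\sigma\|.$$

**Step 3: the construction.** Let $\Lambda>0$ be such that $|\phi_i|\le e^\Lambda$ on $K'$ for all $i$, and set $C':=C(\Lambda+2)+1$. Choose an integer $\kappa\geq2$ such that
$$c\kappa\ge C'+1,\qquad\kappa^2\ge C'+1+\Lambda(\kappa+1),$$
and let $N_s:=\kappa^{2s}$. We construct measures $\alpha_s$ on $K$ with $\|\alpha_s\|\le e^{N_{s+1}}$, starting from $\alpha_0=0$.

At stage $s$, let $i\equiv s\pmod d$ and $N:=N_s$. Apply Step 2 to $\alpha_{s-1}$, with $W=U_i$ and $t=2N$, to obtain $\alpha',\alpha''$. Apply it to $\beta_{i,N}$, with $W=V_i$ and $t=(\Lambda+2)N$, to obtain $\beta',\beta''$. Then
$$\|\alpha'\|,\|\beta'\|\le e^{C'N},\qquad\|\alpha''\|\le e^{-N},\qquad\|\beta''\|\le e^{-(\Lambda+1)N}.$$

Set $\alpha_s:=\alpha'+\phi_i^{-\kappa N}\beta'$, which has the required norm. Each of the vectors
$$J\alpha_s-J\alpha_{s-1}\qquad\text{and}\qquad T_i^{\kappa N+n}J\alpha_s-T_i^nJ\beta_{i,N}\quad(0\le n\le N)$$
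is the image under $J$ of a measure on $K'$ of norm at most $2e^{-N}$.

Hence $x:=\lim J\alpha_s$ exists. Since $e^{\Lambda(\kappa+1)N_s}\sum_{s'>s}e^{-N_{s'}}\to0$, we have
$$T_i^{\kappa N_s+n}x-T_i^nJ\beta_{i,N_s}\to0,$$
uniformly in $0\le n\le N_s$, as $s\to\infty$ with $s\equiv i$.

Let $V$ be a non-empty open set. By (6.1), there is $l$ such that the $T_i$-orbit of $x$ visits $V$ at all times in $\kappa N_s+(A_l\cap[0,N_s])$, for every large $s\equiv i$. The ratio $N_{s+d}/N_s$ is constant, so these times have positive lower density. ∎

## 7. Some questions

Theorem 1.2 does not cover all pairs of convolution operators, and Weiss's example shows that some restriction is needed.

**Question 7.1.** Let $T$ be a convolution operator on $H(\mathbb C)$ which is not a multiple of a power of $D$. Is the pair $(D,T)$ rigid?

**Question 7.2.** Which pairs of convolution operators on $H(\mathbb C)$ have a common invariant measure with full support?

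By [CEMM], Theorem 6.2 fails for countable families of multiples of the shift on $\ell_2$. The situation may be different for entire functions.

**Question 7.3.** Does every countable family of non-scalar convolution operators on $H(\mathbb C)$ have a common frequently hypercyclic vector?

## References

[B] A. Bou-Rabee, *Stationary harmonic functions on lattices are constant*, arXiv:2611.39828.

[BLMS] L. Buhovsky, A. Logunov, E. Malinnikova, M. Sodin, *A discrete harmonic function bounded on a large portion of $\mathbb Z^2$ is constant*, Duke Math. J. 171 (2022).

[BM] F. Bayart, É. Matheron, *Dynamics of linear operators*, Cambridge University Press, 2009.

[CEMM] S. Charpentier, R. Ernst, M. Mestiri, A. Mouze, *Common frequent hypercyclicity*, J. Funct. Anal. 283 (2022).

[F] H. Furstenberg, *Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation*, Math. Systems Theory 1 (1967).

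[GMM] S. Grivaux, É. Matheron, Q. Menet, *Orthogonality of invariant measures for weighted shifts*, arXiv:2312.13920.

[GS] G. Godefroy, J. H. Shapiro, *Operators with dense, invariant, cyclic vector manifolds*, J. Funct. Anal. 98 (1991).

[K] U. Krengel, *Ergodic theorems*, de Gruyter, 1985.

[L] B. Ya. Levin, *Lectures on entire functions*, American Mathematical Society, 1996.

[MM] A. Mouze, V. Munnier, *Common frequently hypercyclic random vectors*, arXiv:2605.06573.

[PS] F. Pakovich, I. Shparlinski, *Level curves of rational functions and unimodular points on rational curves*, Proc. Amer. Math. Soc. 148 (2020).

[R] J. Roe, *A characterization of the sine function*, Math. Proc. Cambridge Philos. Soc. 87 (1980).

[S] S. Shkarin, *On the spectrum of frequently hypercyclic operators*, Proc. Amer. Math. Soc. 137 (2009).

[W] B. Weiss, *Measurable entire functions*, Ann. Numer. Math. 4 (1997).

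[YH] K. Yosida, E. Hewitt, *Finitely additive measures*, Trans. Amer. Math. Soc. 72 (1952).

[Z] G. Zhao, *Stochastic operator algebras: intrinsic cumulant geometry*, arXiv:2606.29292.
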